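\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oF}{\overline{F}}
\newcommand{\og}{\overline{g}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{FISHER'S INFORMATION AND EFFICIENT ESTIMATION\\ FOR GENERAL L\'EVY MODELS\\ SAMPLED AT HIGH FREQUENCY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We express the Fisher information of a L\'evy process sampled at high frequency in terms of its characteristic triple, in any dimension, and without assuming that the L\'evy measure is smooth or close to a stable one. The sample is as informative about the jumps as a record of all jumps above an explicit level. We deduce local asymptotic normality, optimal rates and efficient estimators for general parametric L\'evy models.
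\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 62F12, 62M05; secondary 60G51.\\
\emph{Key words.} Jumps, Fisher information, local asymptotic normality, discrete sampling.

\section{Introduction.}

L\'evy processes underlie most models of asset prices with jumps, and many parametric families are in use. They include jump-diffusions, stable, tempered stable, normal inverse Gaussian and Meixner processes, together with their sums and multivariate versions [see e.g., Cont and Tankov (2004)]. Such a family is specified by its characteristic triple $(b,c,F)$, while the data are $n$ increments over intervals of a small length $\Delta$. One would like to read from the triple how precisely each parameter can be estimated.

A\"{\i}t-Sahalia and Jacod (2008) took up this question for a symmetric stable process perturbed by a less active L\'evy process. They showed that the perturbation costs no information about the stable part. For the scale of the perturbation they worked out four examples, which gave a wide variety of rates. Progress has since been made one model at a time. The information for a Brownian motion plus stable processes was studied by A\"{\i}t-Sahalia and Jacod (2012) and Mies (2020). Local asymptotic normality (LAN) is known for Meixner and normal inverse Gaussian processes [Kawai and Masuda (2011, 2013)], for the drift and scale of a locally stable process with known index [Ivanenko et al.\ (2015)], for symmetric stable processes [Brouste and Masuda (2018)], for Student processes [Massing (2019)], and for a Brownian motion plus one symmetric stable process [Bayraktar and Cl\'ement (2025)]. The survey of Masuda (2015) stresses the lack of a general approach.

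These results rest on an explicit density, or on the approximation of the jump part by a stable process. Neither is available for a general triple. There is a second obstacle: when an activity index is unknown, the diagonally normalized information matrix has a singular limit. Knowing the behavior of each entry then does not determine the behavior of the inverse.

This paper gives a general answer. To describe it, take a real-valued process with $c>0$, and let $T=n\Delta$ and $\oF(r)=F(|x|>r)$. Let $(\dot b,\dot c,gF)$ be the derivative of the triple with respect to a parameter. We prove that the Fisher information of the sample is equivalent, as $\Delta\to0$, to
\begin{equation}\label{intro}
\frac{T\,\dot b(u)^2}{c}+\frac{n\,\dot c^2}{2c^2}+T\int_{|x|>u}g^2\,dF,
\qquad u^2=2c\Delta\log\frac1{\Delta\oF(\sqrt{c\Delta})},
\end{equation}
where $b(u)$ is the drift associated with truncation at level $u$. When $c=0$ a similar expression, with $\Delta\oF(u)$ of order one, gives the information within constant factors, and we identify the limits as well.

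The results hold in $\R^d$. They require mild scaling conditions on $F$, which may be singular, and a regularity condition on $g$ which is met by the usual families. They hold in the sense of quadratic forms, so the matrices can be inverted. We then prove that the information is the true efficiency bound: the model is LAN, and a Bayes estimator built around a crude preliminary estimator attains the bound. No pointwise estimate of the density of $X_\Delta$ is needed. We construct instead random variables whose conditional expectation given $X_\Delta$ is the score.

Section~\ref{sec:setup} lists the assumptions. The information is computed in Section~\ref{sec:info}, and Section~\ref{sec:lan} deals with LAN and estimation. Section~\ref{sec:ex} applies the results to specific models, and Section~\ref{sec:proofs} contains the proofs.

\section{Setup.}\label{sec:setup}

Let $X$ be a L\'evy process in $\R^d$, with $\E(e^{i\xi\cdot X_t})=e^{t\psi(\xi)}$ and
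\begin{equation}\label{LK}
\psi(\xi)=i\xi\cdot b-\tfrac12\,\xi\cdot c\xi+\int\big(e^{i\xi\cdot x}-1-i\xi\cdot x\,1_B(x)\big)F(dx).
\end{equation}
Here $B$ is a fixed bounded neighborhood of $0$. We write $b(r)$ for the drift obtained when $B$ is replaced by $\{|x|\le r\}$, and $\oF(r)=F(|x|>r)$. Throughout we suppose that, for some $K$, $r_0\in(0,1]$ and $\alpha\in(0,2)$,
\begin{equation}\tag{A}
\oF(r_0)>0,\qquad \oF(s)\le K(r/s)^\alpha\,\oF(r)\quad\text{for }0<s\le r\le r_0.
\end{equation}
This holds for instance if $\oF$ is regularly varying at $0$ with an index in $(-2,0]$, and so if $F$ is finite and nonzero.

We consider two cases. In each, $w$ is the typical size of an increment, and $u$ is the level above which jumps can be seen.

\smallskip\noindent\emph{The Brownian case.} The matrix $c$ is invertible. We choose coordinates in which $c=\Id$, and set
\[
w=\sqrt\Delta,\qquad u=\Big(2\Delta\log\frac1{\Delta\oF(\sqrt\Delta)}\Big)^{1/2}.
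\]

\noindent\emph{The pure jump case.} We have $c=0$, and Feller's compactness condition holds along each unit vector $e$:
\begin{equation}\label{feller}
\int_{|x|\le r}(e\cdot x)^2F(dx)\ge r^2\,\oF(r)/K\qquad\text{for }r\le r_0.
\end{equation}
Here $u=w$ is any function of $\Delta$ such that $\Delta\oF(u)$ is bounded away from $0$ and $\infty$.

\smallskip
A \emph{direction} is a triple $D=(\dot b,\dot c,g)$ with $\dot b\in\R^d$, $\dot c$ a symmetric matrix (zero in the pure jump case), and $\int(1\wedge|x|^2)g^2dF<\infty$. We define $\psi_D$ by (\ref{LK}) with $(\dot b,\dot c,gF)$ in place of $(b,c,F)$, and set
\[
\dot b(r)=\dot b+\int x\,(1_{|x|\le r}-1_B)\,g\,dF,\qquad
G(r)=\int_{|x|>r}g^2dF,\qquad \og(r)=\Big(\frac{G(r)}{\oF(r)}\Big)^{1/2}.
\]
The \emph{score} of $D$ is the square-integrable variable $s(X_\Delta)$ determined by
\[
\E\big(s(X_\Delta)e^{i\xi\cdot X_\Delta}\big)=\Delta\psi_D(\xi)\,e^{\Delta\psi(\xi)},\qquad\xi\in\R^d,
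\]
and the \emph{Fisher information} is $I_\Delta(D)=\E(s(X_\Delta)^2)$. The existence of the score is part of Theorem~\ref{th:upper}. When $D$ is the derivative of the triple in a smooth family with densities $p$, Fourier inversion gives $s=\dot p/p$, so this is the usual definition.

A finite-dimensional vector space $\cG$ of functions is \emph{regular} if $G(r_0)>0$ for every nonzero $g\in\cG$, and if there is a linear decomposition $g=g_0+g_1$ with the following properties. First, $g_1\in L^2(F)$. Second, $g_0$ is $C^1$ on $\R^d\setminus\{0\}$, vanishes for $|x|\ge r_0$, and satisfies
\begin{equation}\tag{R}
|g_0(x)|+|x|\,|\nabla g_0(x)|\le K(r/|x|)^a\,\og(r)\qquad\text{for }0<|x|\le r\le r_0,
\end{equation}
where $K$ and $a\in[0,1-\alpha/2)$ do not depend on $g$. So, up to a square-integrable term, $g$ does not oscillate quickly, and its values on the small jumps are controlled by its root mean square over the larger ones.

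Some situations are outside this framework: a nonzero singular matrix $c$, jumps of index $2$, pure jump processes of index $0$ such as the gamma process, and parameters which displace the singular part of $F$. Condition (R) also excludes a parameter such as the intensity of the negative jumps, when these have infinite activity but a smaller index than the positive ones.

\section{The information in terms of the triple.}\label{sec:info}

The quantity which will describe $I_\Delta(D)$ is $N_\Delta(D)=N_\Delta(D,u)$, where
\begin{equation}\label{N}
N_\Delta(D,r)=\frac{\Delta^2}{w^2}\,|\dot b(u)|^2+\frac12\tr(\dot c^2)+\Delta\int_{|x|>r}g^2\,dF.
\end{equation}

\subsection{A bound valid for all directions.}

Our first result needs no regularity of $g$. It shows that jumps below $u$ are at least partly hidden.

\begin{theorem}\label{th:upper}
In both cases there is a constant $C$ such that, for all small $\Delta$, every direction $D$ has a score and
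\[
I_\Delta(D)\le C\Big(N_\Delta(D)+\frac{\Delta}{u^2}\int_{|x|\le u}|x|^2g^2\,dF\Big).
\]
\end{theorem}

\subsection{The Brownian case.}

\begin{theorem}\label{th:brown}
In the Brownian case, let $\cG$ be regular. The following holds as $\Delta\to0$, uniformly over all directions with $g\in\cG$.

a) For each $\lambda>1$,
\[
(1-o(1))\,N_\Delta(D,\lambda u)\le I_\Delta(D)\le(1+o(1))\,N_\Delta(D,u/\lambda),
\]
and both bounds are within constant factors of $N_\Delta(D)$.

b) If moreover $\lim_{\lambda\downarrow1}\limsup_{r\to0}\oF(r/\lambda)/\oF(r)=1$, in particular if $\oF$ is regularly varying, then
\[
I_\Delta(D)=(1+o(1))\,N_\Delta(D).
\]
\end{theorem}

In dimension one, part (b) is formula (\ref{intro}). We note three consequences of it.

\begin{enumerate}
\item The number $nN_\Delta(D)$ is the information of an observer who sees every jump bigger than $u$ on $[0,T]$, and $n$ independent $\mathcal N(\Delta b(u),\Delta c)$ variables. The discrete sample is asymptotically worth exactly as much. Treating large increments as jumps is the idea behind the estimators of A\"{\i}t-Sahalia and Jacod (2009, 2012), and the theorem gives the exact level at which information about the jumps stops.

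\item If $\oF(r)=r^{-\beta+o(1)}$, then $u^2\sim(2-\beta)\Delta\log(1/\Delta)$, whatever the dimension.

\item The approximation is uniform over linear combinations of the parameters. It therefore holds for the inverse of the information matrix, however badly conditioned that matrix is.
\end{enumerate}

\subsection{The pure jump case.}

For a L\'evy measure $\nu$, let $\mathcal I_\nu(z,\gamma)$ be the information $I_1$ of the triple $(0,0,\nu)$ in the direction $(z,0,\gamma)$, with $B$ the closed unit ball.

\begin{theorem}\label{th:jump}
In the pure jump case, let $\cG$ be regular.

a) There is a constant $C$ such that, for all small $\Delta$ and all directions with $g\in\cG$,
\[
N_\Delta(D)/C\le I_\Delta(D)\le C\,N_\Delta(D).
\]

b) Let $\Delta_n\to0$ and $D_n=(\dot b_n,0,g_n)$ with $g_n\in\cG$. Suppose that, on $\R^d\setminus\{0\}$, the measures $\Delta_nF(u_n\,\cdot)$ converge vaguely to $\nu$, with $\nu(|y|=1)=0$, and the functions $g_{n,0}(u_n\,\cdot)$ converge locally uniformly to $\gamma$. Suppose also that $\Delta_n\dot b_n(u_n)/u_n\to z$ and $\Delta_nG_n(u_n)\to m<\infty$. Then
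\begin{equation}\label{limit}
I_{\Delta_n}(D_n)\to\mathcal I_\nu(z,\gamma)+\Big(m-\int_{|y|>1}\gamma^2\,d\nu\Big),
\end{equation}
and the second term is nonnegative.
\end{theorem}

If $X$ is locally stable, the first term in (\ref{limit}) is an information for the limiting stable law. The second comes from jumps much bigger than $u$, which contribute as if they were observed directly. Part (a) does not require the rescaled increments to converge in law.

\section{Local asymptotic normality and efficient estimation.}\label{sec:lan}

We now let $b$, and $c$ in the Brownian case, be unknown, and we let the L\'evy measure be $F_\theta=e^{\ell_\theta}F$ for $\theta$ in an open subset of $\R^k$. The true value is $\theta_0$, with $\ell_{\theta_0}=0$, and the true triple is as in Section~\ref{sec:setup}. Derivatives in $\theta$ are denoted by $\partial$, and $L(x)=1+|\log|x||$.

\smallskip\noindent\textbf{Assumption (P).} The function $\theta\mapsto\ell_\theta(x)$ is $C^2$. The map $\delta\mapsto g_\delta=\delta\cdot\partial\ell_{\theta_0}$ is one-to-one from $\R^k$ onto a regular space. For some $\varpi\ge1$, all $\theta$ in a neighborhood of $\theta_0$, and $0<|x|\le r_0$,
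\begin{equation}\label{P1}
|\partial\ell_\theta(x)|\le KL(x),\qquad
|\partial^2\ell_\theta(x)\,\delta|\le KL(x)^\varpi|x|^{-K|\theta-\theta_0|}\,\og_\delta(|x|).
\end{equation}
Finally, with the supremum taken over the same neighborhood,
\begin{equation}\label{P2}
\int_{|x|>r_0}\sup_\theta\big\{(1+|\partial\ell_\theta|^4+|\partial^2\ell_\theta|^2)\,e^{\ell_\theta}\big\}\,dF<\infty.
\end{equation}

The full parameter is $\eta=(b,c,\theta)$ in the Brownian case. In the pure jump case it is $\eta=(b,\theta)$, where $b$ now stands for the drift $b(u)$ associated with truncation at $u$. We observe $n$ increments with $\Delta=\Delta_n\to0$, and we set $\Lambda=\log(1/\Delta)$ and $T_n=n\Delta_n$. Let $J_n$ be the Fisher information matrix of the sample at the true value $\eta_0$, as described by Theorems~\ref{th:brown} and~\ref{th:jump}.

We ask that the information about $\theta$ diverge faster than a power of $\Lambda$:
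\begin{equation}\label{growth}
\frac{\mu_n}{\Lambda^{2\varpi+4}}\to\infty,\qquad\text{where }\ \mu_n=\min_{|\delta|=1}\ T_n\int_{|x|>u}g_\delta^2\,dF.
\end{equation}
Nothing else links $n$ and $\Delta_n$. In particular $T_n$ may be constant, or may grow arbitrarily fast.

\begin{theorem}\label{th:lan}
Assume (P) and (\ref{growth}). Let $S_n$ be $J_n^{-1/2}$ times the sum of the $n$ score vectors, and let $Z_n(h)$ be the likelihood ratio of $\eta_0+J_n^{-1/2}h$ with respect to $\eta_0$. Then under $\eta_0$ we have $S_n\to\mathcal N(0,\Id)$ in law and, for every bounded sequence $h_n$,
\[
\log Z_n(h_n)=h_n\cdot S_n-\tfrac12|h_n|^2+o_P(1).
\]
\end{theorem}

By the convolution and local minimax theorems [see e.g., Chapter~8 of van der Vaart (1998)], $J_n^{-1}$ is thus the asymptotic lower bound for the covariance of estimators.

Since (P) is a local assumption, attaining this bound requires a preliminary estimator $(\tilde c_n,\tilde\theta_n)$. A logarithmic rate is enough:
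\begin{equation}\label{prelim}
|\tilde c_n-c|+|\tilde\theta_n-\theta_0|=o_P(\Lambda^{-\varpi-2}).
\end{equation}
(Terms involving $c$ are dropped in the pure jump case.) Estimators with polynomial rates are known in many models [see e.g., Masuda (2015) and Mies (2020)]. For an increment $\delta=(\delta_b,\delta_c,\delta_\theta)$ of $\eta$, set
\[
[\delta]=\frac\Delta w\,|\delta_b|+|\delta_c|+\Lambda^{\varpi+1}|\delta_\theta|.
\]
The estimator is built in three steps, in any fixed system of coordinates.

\begin{enumerate}
\item In the pure jump case, take for $u$ the largest $r\in\{1,\frac12,\frac14,\ldots\}$ such that $\Delta F_{\tilde\theta_n}(|x|>r)\ge1$.
\item Choose $\tilde b_n$ to minimize in $b$, within $1/n$, the uniform distance between the empirical distribution function of the increments and the distribution function of $X_\Delta$ under $(b,\tilde c_n,\tilde\theta_n)$. Put $\tilde\eta_n=(\tilde b_n,\tilde c_n,\tilde\theta_n)$.
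\item Let $\hat\eta_n=(\hat b_n,\hat c_n,\hat\theta_n)$ be the posterior mean for the uniform prior on $\{\eta:[\eta-\tilde\eta_n]\le1/\Lambda\}$. It is defined arbitrarily if a step cannot be carried out.
\end{enumerate}

\begin{theorem}\label{th:est}
Assume (P), (\ref{growth}) and (\ref{prelim}), and let $\Sigma_n$ be the $(c,\theta)$ block of $J_n^{-1}$. Then $(\hat c_n,\hat\theta_n)$ is a regular estimator, and
\[
\Sigma_n^{-1/2}\big((\hat c_n,\hat\theta_n)-(c,\theta_0)\big)\to\mathcal N(0,\Id)\quad\text{in law}.
\]
In the Brownian case the same holds for $J_n^{1/2}(\hat\eta_n-\eta_0)$.
\end{theorem}

In particular, the optimal rate for a single jump parameter, when the drift is unknown, is $\big(T_n\int_{|x|>u}g^2dF\big)^{1/2}$.

\section{Examples.}\label{sec:ex}

\subsection{Models satisfying the assumptions.}

\begin{theorem}\label{th:ex}
Assumptions (A) and (P) hold in the following models, as does (\ref{feller}) when $c=0$. In (a) and (b) we take $d=1$, and we suppose that $\delta\mapsto g_\delta$ is one-to-one and that (\ref{P2}) holds for all small $r_0$.

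a) We have $c\ge0$, and near $0$ the measure $F_\theta$ has the density
\[
\sum_{j=1}^J a_j^{\pm}\,|x|^{-1-\beta_j}+k_\theta(x)\quad\text{for }\pm x>0,\qquad 2>\beta_1>\cdots>\beta_J>0.
\]
Each $a_j^\pm>0$ and each $\beta_j$ is either known or a coordinate of $\theta$. The remainder $k_\theta$ is $C^2$ in $\theta$. Together with its two derivatives, it is $O(|x|^{-1-\beta_*})$ for some $\beta_*<\beta_1/2$, uniformly for $\theta$ near $\theta_0$.

b) We have $c>0$. Either $F$ is finite and nonzero, and $\ell_\theta$ is $C^2$ in $\theta$ with both derivatives bounded near $x=0$; or $F_\theta$ has the variance gamma density $\theta_1e^{\theta_2x-\theta_3|x|}/|x|$.

c) The dimension is arbitrary, $F_\theta=e^{\theta_1}|x|^{-\theta_2}F$ and $\theta_0=0$, where $F$ is any L\'evy measure on the unit ball satisfying (A) and (\ref{feller}). The matrix $c$ is $0$ or $\Id$.
\end{theorem}

Part (a) covers two-sided stable and tempered stable processes, skewed or not, normal inverse Gaussian and Meixner processes, and sums of these with distinct indices. Each may come with or without a Brownian part. In (c) the measure $F$ may be purely atomic, of Cantor type, or carried by the coordinate axes. There the optimal rate for the index parameter $\theta_2$ is $(T_n\oF(u))^{1/2}$, which is of order $\sqrt n$ when $c=0$.

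\subsection{Tempered stable processes.}

Let $F$ have the density $a_\pm e^{-\lambda_\pm|x|}|x|^{-1-\beta}$ for $\pm x>0$, with all parameters unknown. Condition (\ref{growth}) holds if $T_n$ grows faster than every power of $\Lambda$. If $\lambda_\pm$ are known, it holds as soon as $T_n$ is bounded below.

The space $\cG$ is spanned by $1_{\pm x>0}$, $\log(|x|/u)$ and $|x|1_{\pm x>0}$. The last two functions are in $L^2(F)$, and they are asymptotically orthogonal to the others on $\{|x|>u\}$. Under $F$ conditioned on this set, $\log(|x|/u)$ is asymptotically exponential with variance $1/\beta^2$, and independent of the sign of $x$. So when $c>0$ the optimal variances for $c$, $\beta$ and $\lambda_\pm$ are equivalent to
\[
\frac{2c^2}{n},\qquad
\frac{\beta^3\big((2-\beta)\,c\,\Delta\log(1/\Delta)\big)^{\beta/2}}{(a_++a_-)\,T_n},\qquad
\frac{\lambda_\pm^{2-\beta}}{a_\pm\Gamma(2-\beta)\,T_n}.
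\]
The second expression agrees with the one found by Bayraktar and Cl\'ement (2025) for symmetric stable jumps. When $c=0$, (\ref{limit}) gives the same variance for $\lambda_\pm$, while the bound for $\beta$ is that of the limiting stable model, with rate $\sqrt n$.

\subsection{A stable process plus a perturbation.}

Consider the model $X=\sigma W+\theta Y$ of A\"{\i}t-Sahalia and Jacod (2008), where $W$ is symmetric stable with index $\beta$, and the information for $\theta>0$.

Suppose first that $Y$ is symmetric stable with index $\beta'<\beta$. If $\beta=2$, then $g$ is constant and $I_\Delta\sim g^2\Delta\oF(u)$. If $\beta<2$, then $g(x)$ is of order $|x|^{\beta-\beta'}$ near $0$, so $I_\Delta$ is of order
\[
\Delta\int_{\Delta^{1/\beta}}^1x^{\beta-2\beta'-1}\,dx.
\]
This accounts for the four regimes in their Theorem~7.

Suppose next that $Y$ is compound Poisson, with rate $\lambda$ and a jump density $f$ as in their Theorem~6. Let $c_\beta|x|^{-1-\beta}$ be the L\'evy density of $W$, with $c_2=0$. Then $g\in L^2(F)$ and $\dot b(u)=\int_{|x|\le u}xg\,dF$. Theorem~\ref{th:brown}, or (\ref{limit}) applied to $D/\sqrt\Delta$ with $z=0$ and $\gamma=0$, gives
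\[
\frac{I_\Delta}{\Delta}\to\int g^2dF=\frac{\lambda^2}{\theta^2}\int\frac{(xf'(x)+f(x))^2}{\lambda f(x)+c_\beta(\sigma/\theta)^\beta|x|^{-1-\beta}}\,dx.
\]
So their lower bound for $\beta<2$ is the limit. It is strictly below the value for $\beta=2$, which the 2004 version of their paper suggested might persist.

\section{Proofs.}\label{sec:proofs}

Below, $\Delta$ is small, and $C$ is a changing constant which depends neither on $\Delta$ nor on the direction. We write $V(r)=\int_{|x|\le r}|x|^2F(dx)$ and $N=N_\Delta(D)$, and $\|\cdot\|_q$ is an $L^q$ norm. In the Brownian case $W$ is the Brownian part of $X$ and $\tau=u/w$. By (A) we have $e^{-\tau^2/2}=\Delta\oF(w)\to0$, so $\tau\to\infty$. In the pure jump case $W=0$.

\subsection{Preliminaries about $F$ and $g$.}

By Fubini's theorem and (A),
\begin{equation}\label{mom}
\int_{|x|\le r}|x|^qF(dx)\le C_q\,r^q\,\oF(r)\qquad(q>\alpha,\ r\le r_0).
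\end{equation}
Under (\ref{feller}), the function $h(r)=\oF(r)+V(r)/r^2=2r^{-2}\int_0^rs\oF(s)\,ds$ satisfies $-rh'(r)=2V(r)/r^2\ge\kappa h(r)$ a.e.\ on $(0,r_0)$, for some $\kappa\in(0,1)$. Since $\oF\le h\le C\oF$, this gives
\begin{equation}\label{lower}
\oF(r)\le C(s/r)^\kappa\,\oF(s)\qquad(s\le r\le r_0).
\end{equation}
We use this $\kappa$ in the pure jump case, and $\kappa=2-\alpha$ in the Brownian case. In both cases,
\begin{equation}\label{small}
u\to0,\qquad\log(1/u)\le C\Lambda,\qquad\Delta\oF(r)\le C(w/r)^\kappa\quad(w\le r\le r_0).
\end{equation}

Now let $\cG$ be regular. Since it has finite dimension, we have uniformly in $g\in\cG$
\begin{equation}\label{g1}
\int g_1^2\,dF\le CG(r_0),\qquad\int_{|x|\le r}g_1^2\,dF=o(1)\,G(r_0)\quad\text{as }r\to0.
\end{equation}
For $s\le r\le r_0$, (R) gives
\begin{equation}\label{shell}
G(s)-G(r)\le2\int_{|x|\le r}g_1^2\,dF+2K^2\Big(\frac rs\Big)^{2a}\Big(\frac{\oF(s)}{\oF(r)}-1\Big)G(r).
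\end{equation}
Hence $G(r/\lambda)\le C_\lambda G(r)$ for $\lambda>1$, and $\og(s)\le C(r/s)^a\og(r)$. Fix $q\in(2a+\alpha,2)$ and put $\varrho(x)=1\vee(u/|x|)$. Then
\begin{equation}\label{weighted}
\int g^2\varrho^{-q}\,dF\le CG(u),\qquad\int_{|x|\le r_0}\og(|x|)^2\varrho^{-q}\,dF\le C\Lambda\,G(u).
\end{equation}
On $\{|x|\le u\}$ this follows from (\ref{mom}) with exponent $q-2a$. On $\{u<|x|\le r_0\}$, each of the $O(\Lambda)$ dyadic shells contributes at most $CG(u)$ to the second integral, by (A).

\subsection{Representations of the score.}

Let $\Xi$ be a random vector. We say that a real variable $S\in L^2$ \emph{represents} the function $\chi$ if $\E(Se^{i\xi\cdot\Xi})=\chi(\xi)\,\E(e^{i\xi\cdot\Xi})$ for all $\xi$. Then $\E(S\,|\,\Xi)$ depends only on $\chi$, and we write $\|\chi\|$ for its $L^2$ norm. Thus $\|\chi\|\le\|S\|_2$, and $I_\Delta(D)=\|\Delta\psi_D\|^2$ when $\Xi=X_\Delta$. These notions are unaffected by a translation of $\Xi$, so in the proofs of Theorems~\ref{th:brown} and~\ref{th:jump} we suppose that $b(u)=0$. For every $r>0$,
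\begin{equation}\label{split}
\psi_D(\xi)=i\xi\cdot\dot b(r)-\tfrac12\,\xi\cdot\dot c\xi+\int_{|x|>r}(e^{i\xi\cdot x}-1)\,g\,dF+\int_{|x|\le r}(e^{i\xi\cdot x}-1-i\xi\cdot x)\,g\,dF.
\end{equation}

The first three terms have classical representatives [see e.g., Trabs (2015) for the third].
\begin{itemize}
\item If $\Xi$ has an independent standard normal summand $Z$, then $z\cdot Z+\frac12(Z\cdot\dot cZ-\tr\dot c)$ represents $i\xi\cdot z-\frac12\xi\cdot\dot c\xi$. Its second moment is $|z|^2+\frac12\tr(\dot c^2)$.
\item Let $x_j$ be the jumps of $X$ on $[0,\Delta]$, and for $f\in L^2(F)$ let $M(f)$ be the compensated sum of the $f(x_j)$. Then $M(f)$ represents $\Delta\int(e^{i\xi\cdot x}-1)f\,dF$. Its second moment is $\Delta\int f^2dF$.
\end{itemize}

The difficulty is the last term. After rescaling, it takes the form
\[
\chi_\gamma(\xi)=\int(e^{i\xi\cdot y}-1-i\xi\cdot y)\,\gamma(y)\,\nu(dy).
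\]
We treat a small jump as a shift of a smooth summand of $\Xi$, except when it lands where that summand is unlikely to be. In that event we count it as a jump.

\begin{lemma}\label{l:rep}
Let $\Xi=Z+Y$, with $Z$ and $Y$ independent. Suppose that $Z$ has a density $\varphi$ in the Schwartz class, and that $Y$ is infinitely divisible with L\'evy measure $\nu$. Let $B_y\subset\R^d$ be a measurable family of sets such that
\[
R_y(x)=\varphi(x-y)1_{B_y^c}(x)-\varphi(x)+y\cdot\nabla\varphi(x)
\]
vanishes on $\{\varphi=0\}$. Put $A(y)^2=\int R_y^2/\varphi$ and $\pi(y)=\P(Z+y\in B_y)$. Then $\chi_\gamma$ has a representative whose $L^2$ norm is at most
\[
\int|\gamma|\,(A+\sqrt\pi)\,d\nu+\Big(\int\gamma^2\pi\,d\nu\Big)^{1/2},
\]
provided this number is finite.
\end{lemma}

\begin{proof}
Let $y_j$ be the jumps which make up $Y$, and put
\[
S_1=\int\gamma(y)\frac{R_y(Z)}{\varphi(Z)}\,\nu(dy),\qquad S_2=\sum_j\gamma(y_j)\,1_{B_{y_j}}(Z+y_j).
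\]
Mecke's formula for Poisson measures gives
\[
\E(S_2e^{i\xi\cdot\Xi})=\E(e^{i\xi\cdot Y})\int\gamma(y)\,\nu(dy)\int_{B_y}e^{i\xi\cdot x}\varphi(x-y)\,dx.
\]
For $S_1$ the same identity holds with $\int e^{i\xi\cdot x}R_y(x)\,dx$ as the inner integral. The two inner integrals add up to $(e^{i\xi\cdot y}-1-i\xi\cdot y)\E(e^{i\xi\cdot Z})$, so $S_1+S_2$ represents $\chi_\gamma$. By Minkowski's inequality, $\|S_1\|_2\le\int|\gamma|A\,d\nu$ and
\[
\E(S_2^2)=\int\gamma^2\pi\,d\nu+\E\Big(\int\gamma(y)1_{B_y}(Z+y)\,\nu(dy)\Big)^2\le\int\gamma^2\pi\,d\nu+\Big(\int|\gamma|\sqrt\pi\,d\nu\Big)^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:gauss}
In Lemma~\ref{l:rep}, let $Z$ be standard normal. Let $\tau\ge1$ and $\rho\in(0,1)$, and let $\gamma$ vanish for $|y|>\rho\tau$. Put $\epsilon=(1-\rho)^2/2$ and $m=\int_{|y|\le\tau}(1\wedge|y|^2)\,d\nu$. Then
\[
\|\chi_\gamma\|^2\le C\,\tau^{d+2}\,e^{-\epsilon\tau^2/2}\,\big(1+me^{\tau^2/2}\big)\int\gamma^2\,(1\wedge|y|^2)\,d\nu.
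\]
\end{lemma}

\begin{proof}
For $|y|\le1$ take $B_y=\emptyset$. Then $\pi(y)=0$ and $A(y)^2=e^{|y|^2}-1-|y|^2\le|y|^4$.

For $1<|y|\le\rho\tau$ take $B_y=\{|x|>\tau\}$. Then $\pi(y)\le\P(|Z|>(1-\rho)\tau)\le Ce^{-\epsilon\tau^2/2}$. Considering separately $|x|\le(1+\rho)\tau/2$ and $|x|>(1+\rho)\tau/2$, we see that
\[
|x|^2/2-|x-y|^2\le(1-\epsilon)\tau^2/2\qquad\text{for }|x|\le\tau.
\]
The left side is the exponent in $\varphi(x-y)^2/\varphi(x)$, so $A(y)^2\le C\tau^{d+2}e^{(1-\epsilon)\tau^2/2}$. Lemma~\ref{l:rep} and the Cauchy--Schwarz inequality give the result.
\end{proof}

\begin{lemma}\label{l:jump}
Let $\Xi$ be infinitely divisible with L\'evy measure $\nu$. Suppose that, for some $K',\rho>0$,
\begin{equation}\label{nd}
\int_{|y|\le1}|y|^2\,d\nu\le K',\qquad\int_{|y|\le1}(1-\cos\xi\cdot y)\,\nu(dy)\ge|\xi|^\rho/K'\quad\text{for }|\xi|\ge1.
\end{equation}
Then $i\xi\cdot z$ has a representative with $L^4$ norm at most $C|z|$. If $\gamma$ vanishes for $|y|>1$, then $\chi_\gamma$ has a representative with second moment at most $C\int|y|^2\gamma^2d\nu$. Both are independent of the jumps bigger than $1$, and $C$ depends only on $K'$, $\rho$ and $d$.
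\end{lemma}

\begin{proof}
Keep each jump of size at most $1$ with probability $1/2$. Let $Z$ be the compensated sum of the jumps kept, and $Y=\Xi-Z$. The density of $Z$ is $\varphi=\varphi_1*\varphi_1$, where $\varphi_1$ corresponds to the L\'evy measure $\frac14\nu1_{|y|\le1}$. By (\ref{nd}) and Fourier inversion, all the Schwartz seminorms of $\varphi_1$ are bounded.

Taylor's formula and $\varphi_1\ge0$ give
\[
|\nabla\varphi_1(x)|^2\le C\varphi_1(x)\sup_{|x'-x|\le1}(\varphi_1+|\nabla^2\varphi_1|)(x'),
\]
so $\int|\nabla\varphi_1|^2/\varphi_1\le C$. As $\partial_i\partial_j\varphi=\partial_i\varphi_1*\partial_j\varphi_1$, the Cauchy--Schwarz inequality gives $\int|\nabla^2\varphi|^2/\varphi\le C$. For $\epsilon>0$, an integration by parts gives
\[
\int\frac{(\partial_i\varphi)^4}{(\varphi+\epsilon)^3}=\frac32\int\frac{(\partial_i\varphi)^2\,\partial_i^2\varphi}{(\varphi+\epsilon)^2},
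\]
and Cauchy--Schwarz again yields $\int|\nabla\varphi|^4/\varphi^3\le C$. [These two steps are known; see Lions and Villani (1995) and Bobkov (2024).] The variable $-z\cdot\nabla\varphi(Z)/\varphi(Z)$ represents $i\xi\cdot z$, which proves the first claim.

Write $f=\varphi^{1/4}$ and $f_y=f(\cdot-y)$. We have just bounded $\nabla^2(\varphi+\epsilon)^{1/2}$ in $L^2$ and $\nabla(\varphi+\epsilon)^{1/4}$ in $L^4$, uniformly in $\epsilon$. By Taylor's formula and Fatou's lemma,
\[
\big\|(f_y^2-f^2+y\cdot\nabla(f^2))1_{f>0}\big\|_2\le C|y|^2,\qquad\|f_y-f\|_4\le C|y|.
\]
Take $B_y=\{f_y>2f\}$. Then $R_y=0$ on $\{f=0\}$, and on $\{f>0\}$ we have
\[
\frac{R_y}{f^2}=2\big(f_y^2-f^2+y\cdot\nabla(f^2)\big)+\frac{(f_y^2-f^2)^2}{f^2}\,1_{B_y^c}+(f^2-2f_y^2)\,1_{B_y}.
\]
On $B_y^c$ we have $f_y+f\le3f$, and on $B_y$ we have $f_y\le2(f_y-f)$. So the last two terms are bounded by $9(f_y-f)^2$, and $A(y)\le C|y|^2$. Likewise $\pi(y)=\int_{B_y}f_y^4\le C|y|^4$. The L\'evy measure of $Y$ is $\nu/2$ on the unit ball, so we conclude by Lemma~\ref{l:rep} applied to $2\gamma$, and the Cauchy--Schwarz inequality.
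\end{proof}

\subsection{Proof of Theorem \ref{th:upper}.}

We prove a uniform version, needed for Theorem~\ref{th:lan}. Fix $K_1$ and $0<\epsilon_1<\kappa\wedge(2-\alpha)$. Call a triple $(b',c',F')$ \emph{close} if $c'\ge c/2$ (with $c'=0$ in the pure jump case) and
\begin{equation}\label{close}
\varrho^{-\epsilon_1}/K_1\le dF'/dF\le K_1\,\varrho^{\epsilon_1}\qquad\text{on }\{|x|\le u\}.
\end{equation}
We claim that, for a direction $D$ at a close triple and $t\in\{\Delta/2,\Delta\}$, the information at time $t$ is at most
\begin{equation}\label{U}
C\Big(\frac{\Delta^2}{w^2}\,|\dot b(u)|^2+|\dot c|^2+\Delta\int g^2\varrho^{-2}\,dF'\Big),
\end{equation}
with $u$ and $w$ unchanged. Theorem~\ref{th:upper} is the case $F'=F$.

In the Brownian case, $\Xi=2X_t/w$ has an independent standard normal summand. We use (\ref{split}) with $r=u/4$. The classical representatives bound the first three terms as required, since
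\[
|\dot b(u/4)-\dot b(u)|^2\le CV(u)\int_{|x|>u/4}g^2\,dF'.
\]
To the last term we apply Lemma~\ref{l:gauss} with $\rho=1/2$. By (\ref{mom}) and (\ref{close}) we have $m\le C\tau^{\epsilon_1}\Delta\oF(w)=C\tau^{\epsilon_1}e^{-\tau^2/2}$. Moreover $\int\gamma^2(1\wedge|y|^2)\,d\nu\le4\tau^2\Delta\int g^2\varrho^{-2}dF'$. The factor $e^{-\epsilon\tau^2/2}$ absorbs all the powers of $\tau$, and (\ref{U}) follows.

In the pure jump case we take $\Xi=X_t/u$ and $r=u$. By Lemma~\ref{l:jump} it is enough to check (\ref{nd}) for $\nu=tF'(u\,\cdot)$. The first part follows from (\ref{mom}). By (\ref{mom}) and (A), there is $\lambda_0\in(0,1)$ such that $V(\lambda_0r)\le r^2\oF(r)/2K$ for all $r\le r_0$. Let $|\xi|\ge1$, $e=\xi/|\xi|$ and $r=u/|\xi|$. By (\ref{feller}), (\ref{close}) and (\ref{lower}), the second integral in (\ref{nd}) is at least
\[
\frac{t}{3r^2}\int_{\lambda_0r<|x|\le r}(e\cdot x)^2F'(dx)\ge\frac{|\xi|^{-\epsilon_1}\Delta\oF(r)}C\ge\frac{|\xi|^{\kappa-\epsilon_1}}C.
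\]

\subsection{Recovering the large jumps.}

\begin{lemma}\label{l:one}
Let $b(u)=0$. Fix $\lambda>1$ in the Brownian case, and $\lambda$ large enough in the pure jump case. Let $r\in[\lambda u,r_0]$, and let $f$ vanish on $\{|x|\le r\}$, with $|f|\le1$ and Lipschitz constant at most $1/r$. Then
\[
\E\Big(f(X_\Delta)-\sum_jf(x_j)\Big)^2\le C\,\Delta\oF(r)\,(w/r)^\kappa.
\]
\end{lemma}

\begin{proof}
Take $\rho=1/3$ in the pure jump case, and $\rho>0$ with $1-2\rho>1/\lambda$ in the Brownian case. Put $s=\rho r/(2d)$ and write
\[
X_\Delta=W_\Delta+\Delta b(s)+U+U',
\]
where $U$ is the compensated sum of the jumps of size at most $s$, and $U'$ is the sum of the other jumps. The number $n'$ of the latter is Poisson, with mean $m=\Delta\oF(s)\le C\Delta\oF(r)\le C(w/r)^\kappa$.

We have $\Delta|b(s)|\le Cr(w/r)^\kappa$. Indeed, in the Brownian case $s$ and $u$ lie in $[\rho u/(2d),r]$, so $\Delta|b(s)|\le Cr\Delta u^{-\alpha}\le Crw^{2-\alpha}$. In the pure jump case $s\ge u$, so $|b(s)|\le u\oF(u)+\int_u^r\oF(t)\,dt$, and (\ref{small}) applies. Since also $\E|U|^2=\Delta V(s)\le Cs^2m$, we get
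\[
\E|X_\Delta-U'|^2\le Cr^2(w/r)^\kappa.
\]

On $\{n'=1\}$, the difference in the statement is at most $|X_\Delta-U'|/r$ in absolute value. By independence, this event contributes at most $Cm(w/r)^\kappa$. The event $\{n'\ge2\}$ contributes at most $\E((1+n')^21_{n'\ge2})\le Cm^2$.

We may suppose that $\Delta|b(s)|\le\rho r$, because $w/r$ is small. Then on $\{n'=0\}$ the difference vanishes unless $|U|>\rho r$ or $|W_\Delta|>(1-2\rho)r$. Bennett's inequality shows that a centered infinitely divisible real variable with variance $v$ and jumps bounded by $s$ exceeds $2s$ with probability at most $(ev/2s^2)^2$. Applying this to the coordinates of $\pm U$, we get $\P(|U|>\rho r)\le Cm^2$. Finally, in the Brownian case put $t=r/w\ge\lambda\tau$. Then
\[
\P(|W_\Delta|>(1-2\rho)r)\le Ct^de^{-(1-2\rho)^2t^2/2},\qquad
\Delta\oF(r)\ge\frac{e^{-\tau^2/2}}{Kt^\alpha}\ge\frac{e^{-t^2/2\lambda^2}}{Kt^\alpha}.
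\]
The ratio of the first quantity to the second is at most $Ct^{-\kappa}$.
\end{proof}

Let $\omega_0$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\omega(x)=\omega_0(\log(|x|/u)/\log\lambda)$. So $\omega$ vanishes for $|x|\le\lambda u$, equals $1$ for $|x|\ge\lambda^2u$, and $|x||\nabla\omega|\le C/\log\lambda$.

\begin{lemma}\label{l:visible}
Let $\cG$ be regular and $\lambda$ be as in Lemma~\ref{l:one}. Then, uniformly in $g\in\cG$,
\[
\big\|M(g\omega)-\E(M(g\omega)\,|\,X_\Delta)\big\|_2\le\Big(C\Big(\frac{w}{\lambda u}\Big)^{\kappa/2}+o(1)\Big)\sqrt{\Delta G(u)}.
\]
In the pure jump case $C$ does not depend on $\lambda$.
\end{lemma}

\begin{proof}
It is enough to approximate $M(g\omega)$ by some function of $X_\Delta$. Take a smooth partition of unity $(\zeta_k)$, with $\zeta_k$ supported by $\{2^{-k}\le|x|\le2^{2-k}\}$ and $|x||\nabla\zeta_k|\le C$. The function $f_k=g_0\omega\zeta_k$ vanishes for $|x|\le r_k'=2^{-k}\vee\lambda u$, and it is zero unless $r_k'<2^{2-k}\wedge r_0$. By (R) with $r=|x|$, and by (A),
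\[
|f_k|+r_k'|\nabla f_k|\le C\big(G(u)/\oF(r_k')\big)^{1/2}.
\]
By Lemma~\ref{l:one}, $M(f_k)$ is within $C(w/r_k')^{\kappa/2}\sqrt{\Delta G(u)}$ of a function of $X_\Delta$. Summing over $k$ gives the bound for $M(g_0\omega)$.

Next, $g_1\omega\to g_1$ in $L^2(F)$, and $g_1$ is a limit in $L^2(F)$ of bounded Lipschitz functions vanishing near $0$. Lemma~\ref{l:one} applies to a multiple of each of them, with $r$ fixed. So $M(g_1\omega)$ is within $o(\sqrt\Delta)$ of a function of $X_\Delta$. Applying this to a basis of $\cG$ gives the uniform bound $o(\sqrt{\Delta G(r_0)})$.
\end{proof}

\subsection{Proof of Theorem \ref{th:brown}.}

By (\ref{shell}), both $N_\Delta(D,\lambda u)$ and $N_\Delta(D,u/\lambda)$ are within constant factors of $N$, for every $\lambda>1$.

We use (\ref{split}) with $r=u/\lambda$. To its last term we apply Lemma~\ref{l:gauss}, with $\Xi=X_\Delta/w$, $Z=W_\Delta/w$ and $\rho=1/\lambda$. Here $m\le Ce^{-\tau^2/2}$, and $\int\gamma^2(1\wedge|y|^2)\,d\nu\le C\tau^2N$ by (\ref{weighted}). So this term has norm $o(\sqrt N)$. Also
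\[
\Delta|\dot b(u/\lambda)-\dot b(u)|^2\le\Delta V(u)\,G(u/\lambda)=o(N).
\]
Therefore $\sqrt{I_\Delta(D)}=\|\E(S\,|\,X_\Delta)\|_2+o(\sqrt N)$, where
\[
S=Q+M(g1_{|x|>u/\lambda}),\qquad Q=\sqrt\Delta\,\dot b(u)\cdot Z+\tfrac12(Z\cdot\dot cZ-\tr\dot c).
\]
As $\E(S^2)=N_\Delta(D,u/\lambda)$, the upper bound in (a) follows.

For the lower bound, put $S'=Q+M(g\omega)$. Since $\omega\ge\omega^2$, we have
\[
\E(SS')\ge\E(S'^2)\ge N_\Delta(D,\lambda^2u).
\]
Now $X_\Delta/w-Z\to0$ in probability, because $V(u)\to0$ and $\Delta\oF(u)\to0$. Any fixed polynomial of $Z$ is a limit in $L^2$ of bounded Lipschitz functions of $Z$, and is therefore within $o(1)$ of a function of $X_\Delta$. As $Q$ has degree at most $2$ and $\E(Q^2)\le N$, it is within $o(\sqrt N)$ of such a function. By Lemma~\ref{l:visible} and $w/u\to0$, it follows that $S'$ is within $o(\sqrt N)$ of a function $S''$ of $X_\Delta$. Hence
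\[
\|\E(S\,|\,X_\Delta)\|_2\ge\frac{\E(SS'')}{\|S''\|_2}\ge\|S'\|_2-o(\sqrt N).
\]
Since $\lambda>1$ is arbitrary, (a) is proved. For (b), apply (\ref{shell}) and (\ref{g1}) with $s=u/\lambda$ and $r=\lambda u$, and let $\Delta\to0$ and then $\lambda\downarrow1$.

\subsection{Proof of Theorem \ref{th:jump}.}

We start with (b). We work with $\Xi_n=X_{\Delta_n}/u_n$, and we write $\nu_n$, $\gamma_n$ and $z_n$ for the three sequences which converge to $\nu$, $\gamma$ and $z$. In the variable $y=x/u_n$, the cutoff $\omega$ does not depend on $n$. By (R) we have $|\gamma_n(y)|\le C|y|^{-a}$ for $|y|\le1$. So (\ref{mom}) and (\ref{small}) give, for $s\le1\le t$ and $n$ large,
\begin{equation}\label{tight}
\int_{|y|\le s}|y|^2(1+\gamma_n^2)\,d\nu_n\le Cs^{2-2a-\alpha},\qquad\nu_n(|y|>t)\le Ct^{-\kappa}.
\end{equation}
The measures $\nu_n$ satisfy (\ref{nd}) uniformly, and $\nu$ inherits this property.

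Fix a large $\lambda$ and write $g_n=g_{n,0}(1-\omega)+g_n\omega+g_{n,1}(1-\omega)$. We attach the whole of $\dot b_n(u_n)$ to the first part. The third part then has information $o(1)$, by Theorem~\ref{th:upper} and (\ref{g1}). The second is represented by $M_n=M(g_n\omega)$. The first corresponds to
\[
\chi_n(\xi)=i\xi\cdot z_n+\int\big(e^{i\xi\cdot y}-1-i\xi\cdot y1_{|y|\le1}\big)\,\gamma_n(1-\omega)\,d\nu_n.
\]
Let $\chi^\lambda$ be the same expression with $(z,\gamma,\nu)$, its norm being taken under the triple $(0,0,\nu)$. We claim that
\begin{equation}\label{near}
\|\chi_n\|\to\|\chi^\lambda\|.
\end{equation}

Let $p_n$ and $p$ be the densities, and $s_n$ and $s_\infty$ the scores, on the two sides. By (\ref{tight}), the characteristic exponents and the functions $\chi_n$ converge pointwise, and $|\chi_n(\xi)|\le C(1+|\xi|^2)$. By (\ref{nd}) and Fourier inversion, $p_n\to p$ and $s_np_n\to s_\infty p$ uniformly. Scheff\'e's lemma then gives $\int(s_n^2\wedge t)p_n\to\int(s_\infty^2\wedge t)p$ for every $t$.

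It remains to see that the variables $s_n(\Xi_n)^2$ are uniformly integrable. Split $\chi_n$ as in (\ref{split}) at a small level $s$. By Lemma~\ref{l:jump} and (\ref{tight}), the jumps below $s$ contribute a squared norm of at most $Cs^{2-2a-\alpha}$. For fixed $s$ and $\lambda$, the remaining terms have representatives which are bounded in $L^4$. This proves (\ref{near}).

By Lemma~\ref{l:jump}, $\chi_n$ is represented by $S_n'=S_n^0+M(g_{n,0}(1-\omega)1_{|x|>u_n})$, where $S_n^0$ is independent of $M_n$. The norms $\|S_n'\|_2$ and $\|M_n\|_2$ are bounded, uniformly in $\lambda$. So Lemma~\ref{l:visible} gives
\[
I_{\Delta_n}(D_n)=\|\chi_n\|^2+2\E(S_n'M_n)+\E(M_n^2)+O(\lambda^{-\kappa/2})+o(1).
\]
Using (\ref{g1}) again, we have
\[
\E(S_n'M_n)\to\int\gamma^2\omega(1-\omega)\,d\nu,\qquad\E(M_n^2)\to m-\int_{|y|>1}\gamma^2(1-\omega^2)\,d\nu.
\]
The last limit is nonnegative for every $\lambda$, so $\int_{|y|>1}\gamma^2d\nu\le m$. Finally $\|\chi^\lambda\|$ differs from $\mathcal I_\nu(z,\gamma)^{1/2}$ by at most $(\int\gamma^2\omega^2d\nu)^{1/2}$. Letting $\lambda\to\infty$, we obtain (\ref{limit}).

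\smallskip
We turn to (a). The upper bound follows from Theorem~\ref{th:upper} and (\ref{weighted}). If the lower bound fails, there are $\Delta_n\to0$ and $D_n$ with $N_{\Delta_n}(D_n)=1$ and $I_{\Delta_n}(D_n)\to0$.

Along a subsequence, $\nu_n$ converges vaguely. We multiply $u_n$ by a constant in $[1,2]$, chosen so that the limit does not charge the unit sphere. This changes $N_{\Delta_n}(D_n)$ only by bounded factors, because of (\ref{shell}) and of the bound $|\dot b(r)-\dot b(u)|^2\le4u^2\oF(u)G(u)$ for $r\in[u,2u]$. By (R) and the Arzel\`a--Ascoli theorem, all the hypotheses of (b) hold along a further subsequence, and $|z|^2+m>0$.

Both terms in (\ref{limit}) must vanish. Since $\mathcal I_\nu(z,\gamma)=0$, the triples $(z,0,\gamma^+\nu)$ and $(0,0,\gamma^-\nu)$ have the same exponent. Uniqueness in the L\'evy--Khintchine formula gives $z=0$ and $\gamma=0$ $\nu$-a.e. Then $m=0$, a contradiction.

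\subsection{Proof of Theorem \ref{th:lan}.}

Let $p_\eta$ be the density of $X_\Delta$ under $\eta$, and $\partial_\delta$ the derivative along $\delta=(\delta_b,\delta_c,\delta_\theta)$. We write $I(\delta)$, $N(\delta)$, $G$ and $\og$ for the quantities attached to the corresponding direction at $\eta_0$. By Theorems~\ref{th:brown} and~\ref{th:jump}, $I(\delta)$ and $N(\delta)$ are within constant factors of each other. In the Brownian case $|\dot b(u)-\delta_b|^2\le CG(u)$, and in the pure jump case $\dot b(u)=\delta_b$. Together with (P) and (\ref{small}), this gives
\begin{equation}\label{compare}
\frac{\Delta^2}{w^2}|\delta_b|^2+|\delta_c|^2\le CN(\delta)\le C[\delta]^2,\qquad
\frac{|\delta_\theta|^2}{C}\le G(u)\le\frac{C\Lambda^2|\delta_\theta|^2}{\Delta}.
\end{equation}

The next lemma says that the second derivative of the density is small compared with the first, in every direction.

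\begin{lemma}\label{l:second}
If $[\eta-\eta_0]\le1/2$, then $\partial_\delta p_\eta$ and $\partial_\delta^2p_\eta$ vanish a.e.\ on $\{p_\eta=0\}$, and
\[
\int\frac{(\partial_\delta p_\eta)^2}{p_\eta}\le CN(\delta),\qquad\int\frac{(\partial_\delta^2p_\eta)^2}{p_\eta}\le C[\delta]^2N(\delta).
\]
\end{lemma}

\begin{proof}
For $|x|\le r_0$ we have $L\le C\Lambda+\log\varrho$. Since $|\theta-\theta_0|\le\Lambda^{-\varpi-1}$, both $e^{|\ell_\theta|}$ and $|x|^{-K|\theta-\theta_0|}$ are at most $C\varrho^{K/\Lambda}$ there. So the triple of $\eta$ is close in the sense of (\ref{close}). In particular, $e^{\Delta\psi_\eta}$ decays faster than any power of $\xi$, uniformly in $\eta$, and $p_\eta(x)$ is $C^2$ in $\eta$ by Fourier inversion.

The derivatives $\partial_\delta\psi_\eta$ and $\partial_\delta^2\psi_\eta$ are given by directions at $\eta$, with the jump components
\[
g'=\delta_\theta\cdot\partial\ell_\theta,\qquad g''=g'^2+\delta_\theta\cdot\partial^2\ell_\theta\,\delta_\theta.
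\]
By (\ref{P1}), for $|x|\le r_0$,
\begin{align*}
|g'|&\le|g_{\delta_\theta}|+C|\theta-\theta_0|\,L^\varpi\varrho^{K/\Lambda}\,\og(|x|),\\
|g''|&\le C|\delta_\theta|\big(L|g'|+L^\varpi\varrho^{K/\Lambda}\,\og(|x|)\big).
\end{align*}
Powers of $\log\varrho$ and of $\varrho^{1/\Lambda}$ are absorbed by $\varrho^{2-q}$. So (\ref{weighted}), with (\ref{P2}) and (\ref{compare}) for the set $\{|x|>r_0\}$, gives
\[
\int g'^2\varrho^{-2}\,dF_\theta\le CG(u),\qquad\int g''^2\varrho^{-2}\,dF_\theta\le C\Lambda^{2\varpi+1}|\delta_\theta|^2G(u).
\]
In the pure jump case, the truncated drifts of the two directions are $\delta_b$ and $0$. In the Brownian case they differ from these values by at most a constant times the square roots of the two integrals above. Hence by (\ref{U}), at the times $\Delta$ and $\Delta/2$, the information of the first direction is at most $CN(\delta)$, and that of the second is at most $C[\delta]^2N(\delta)$.

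This proves the first bound. The Fourier transform of $\partial_\delta^2p_\eta$ is
\[
\big(\Delta\,\partial_\delta^2\psi_\eta+(\Delta\,\partial_\delta\psi_\eta)^2\big)e^{\Delta\psi_\eta}.
\]
Let $s$ be the score of the first direction at time $\Delta/2$. By the independence of the increments, $(\Delta\,\partial_\delta\psi_\eta)^2$ is represented by $4s(X_{\Delta/2})\,s(X_\Delta-X_{\Delta/2})$. The second moment of this variable is at most $CN(\delta)^2\le C[\delta]^2N(\delta)$, and the second bound follows.
\end{proof}

\begin{lemma}\label{l:root}
Let $H\ge1$, and let $f\ge0$ be $C^2$ on $[-H,H]$, with $E=\int_{-H}^Hf''^2/f<\infty$. Put $v=f'(0)/\sqrt{f(0)}$, with the convention $0/0=0$. Then
\[
|v|\le\frac{2\sqrt{f(0)}}H+\sqrt{HE},\qquad\Big|\sqrt{f(1)}-\sqrt{f(0)}-\frac v2\Big|\le\frac{3|v|}H+CH^{3/2}\sqrt E.
\]
\end{lemma}

\begin{proof}
Replacing $f$ by $f+\epsilon$ and letting $\epsilon\downarrow0$, we may suppose $f>0$. Then $(2\sqrt f)''\le|f''|/\sqrt f$, so
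\[
0\le2\sqrt{f(t)}\le2\sqrt{f(0)}+tv+|t|^{3/2}\sqrt E.
\]
Taking $t=\pm H$ gives the first claim.

If $f(0)\le H^3E$, then $\sqrt{f(0)}$, $|v|$ and $\sqrt{f(1)}$ are all at most $CH^{3/2}\sqrt E$. Otherwise $|v|\le3\sqrt{f(0)}/H$, and $f\le9f(0)$ on $[0,1]$, so that $|f(1)-f(0)-f'(0)|\le3\sqrt{f(0)E}$. We apply the inequality $|\sqrt{1+t}-1-t/2|\le t^2/2$ with $t=f(1)/f(0)-1$. The left side of the second claim is then at most
\[
\frac{v^2+9E}{\sqrt{f(0)}}+\frac32\sqrt E\le\frac{3|v|}H+11\sqrt E.\qedhere
\]
\end{proof}

Let $[\delta]>0$ be small, and let $s$ be the score of $\delta$ at $\eta_0$. We apply Lemma~\ref{l:root} to $f(t)=p_{\eta_0+t\delta}(x)$, with $H=[\delta]^{-1/3}$. By Lemma~\ref{l:second}, $\int E\,dx\le CH[\delta]^2N(\delta)$. Where $|s|>4/H$, the first claim of Lemma~\ref{l:root} gives $s^2p_{\eta_0}\le4HE$. Integrating in $x$, we obtain
\begin{align}
\big\|\sqrt{p_{\eta_0+\delta}}-\sqrt{p_{\eta_0}}-\tfrac12s\sqrt{p_{\eta_0}}\big\|_2&\le C[\delta]^{1/3}\sqrt{I(\delta)},\label{dqm}\\
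\E\big(s^21_{|s|>4[\delta]^{1/3}}\big)&\le C[\delta]^{4/3}I(\delta).\label{lind}
\end{align}

Now take $\delta=J_n^{-1/2}h_n$, so that $nI(\delta)=|h_n|^2$. By (\ref{compare}) we have $\mu_n\le Cn\Lambda^2$, and so (\ref{growth}) gives
\begin{equation}\label{local}
[\delta]\le C|h_n|\big(n^{-1/2}+\Lambda^{\varpi+1}\mu_n^{-1/2}\big)=o(1/\Lambda).
\end{equation}
The scores are centered, and (\ref{lind}) is Lindeberg's condition for them. Thus $S_n\to\mathcal N(0,\Id)$. Moreover, if $s_i$ is the value of $s$ at the $i$th increment, then $\sum s_i^2=|h_n|^2+o_P(1)$ and $\max|s_i|=o_P(1)$.

We conclude by Le Cam's classical argument. Let $Y_i$ be the value of $2(\sqrt{p_{\eta_0+\delta}/p_{\eta_0}}-1)$ at the $i$th increment. By (\ref{dqm}), $\E(Y_i-s_i)^2=o(1/n)$ and
\[
\E(Y_i)=-\big\|\sqrt{p_{\eta_0+\delta}}-\sqrt{p_{\eta_0}}\big\|_2^2=-\frac{|h_n|^2}{4n}+o(1/n).
\]
Hence $\sum Y_i=h_n\cdot S_n-|h_n|^2/4+o_P(1)$, while $\sum Y_i^2=|h_n|^2+o_P(1)$ and $\max|Y_i|=o_P(1)$. Expanding $\log Z_n(h_n)=2\sum\log(1+Y_i/2)$ to the second order gives the theorem.

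\subsection{Proof of Theorem \ref{th:est}.}

Suppose first that $u$ is nonrandom.

\emph{The preliminary drift.} On the convex set $\{[\eta-\eta_0]\le1/2\}$, Lemma~\ref{l:second} gives
\begin{equation}\label{lip}
\|\sqrt{p_\eta}-\sqrt{p_{\eta'}}\|_2^2\le CI(\eta-\eta')\le C[\eta-\eta']^2.
\end{equation}
Let $b_0$ be the true drift. By (\ref{prelim}), the law of $X_\Delta$ under $(b_0,\tilde c_n,\tilde\theta_n)$ is within $o_P(1/\Lambda)$ of the true law in total variation. The empirical distribution function is within $O_P(n^{-1/2})=o_P(1/\Lambda)$ of the true one. By the choice of $\tilde b_n$, translating the true law by $\Delta(\tilde b_n-b_0)$ therefore moves its distribution function by $o_P(1/\Lambda)$.

The variables $(X_\Delta-\Delta b(u))/w$ are tight, by (\ref{mom}) and (\ref{small}). So a translation by $wt$ moves the distribution function by at least $1/2$ when $|t|\ge C$. By subadditivity, it moves it by at least $(|t|\wedge1)/C$ for every $t$. Hence $[\tilde\eta_n-\eta_0]=o_P(1/\Lambda)$.

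\emph{The posterior mean.} We follow the method of Ibragimov and Has'minskii (1981), in the local parameter $h=J_n^{1/2}(\eta-\eta_0)\in\R^m$. With probability tending to $1$, the support of the prior lies in the set $U_n$ corresponding to $\{[\eta-\eta_0]\le C/\Lambda\}$, and by (\ref{local}) it contains any given compact set. On $U_n$, (\ref{dqm}) gives $n\|\sqrt{p_\eta}-\sqrt{p_{\eta_0}}\|_2^2\ge|h|^2/8$. Together with (\ref{lip}), this yields
\begin{equation}\label{IH}
\E\big(Z_n(h)^{1/2}\big)\le e^{-|h|^2/16},\qquad\E|Z_n(h)-Z_n(h')|\le C|h-h'|\qquad(h,h'\in U_n).
\end{equation}

Cut $U_n\cap\{j\le|h|<j+1\}$ into at most $Cj^me^{j^2/32}$ cells of diameter at most $e^{-j^2/(32m)}$, and pick a point in each. By Markov's inequality, $Z_n\le e^{-j^2/32}$ at all these points, outside an event of probability at most $Cj^me^{-j^2/64}$. Replacing $Z_n$ on each cell by its value at the chosen point changes the integral over the shell by at most $Cj^me^{-j^2/(32m)}$ in expectation. Summing over $j$, we see that $\int_{U_n\cap\{|h|>t\}}|h|Z_n(h)\,dh\to0$ in probability as $t\to\infty$, uniformly over large $n$.

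On $\{|h|\le t\}$, Theorem~\ref{th:lan} applied on a finite net and the second part of (\ref{IH}) show that $Z_n(h)-e^{h\cdot S_n-|h|^2/2}\to0$ in $L^1(dh)$, in probability. Consequently
\begin{equation}\label{linear}
J_n^{1/2}(\hat\eta_n-\eta_0)=S_n+o_P(1).
\end{equation}
This gives the asymptotic normality, and regularity follows from Le Cam's third lemma.

\emph{The estimated level.} In the pure jump case, fix an admissible nonrandom $u$, and let $\tilde u$ be the level chosen in the first step. When $|\tilde\theta_n-\theta_0|\le1/\Lambda$, the ratio $F_{\tilde\theta_n}(|x|>r)/\oF(r)$ is bounded above and below for $u^2\le r\le\sqrt u$, by (P). So by (\ref{lower}), with probability tending to $1$, $\tilde u$ is one of a bounded number of nonrandom powers of $2$ of the same order as $u$.

Relation (\ref{linear}) holds for each of these levels. A change of level is a reparametrization which leaves $\theta$ fixed. It therefore changes neither $\Sigma_n$ nor the $\theta$ component of $J_n^{-1/2}S_n$, and the result for $\hat\theta_n$ follows.

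\subsection{Proof of Theorem \ref{th:ex}.}

Conditions (A) and (\ref{feller}) are immediate where they are claimed, and so is the first part of (\ref{P1}). We take $r_0$ small, so that $G_\delta(r_0)\ge|\delta|^2/C$. Then
\begin{equation}\label{floor}
\og_\delta(r)\ge|\delta|\,\oF(r)^{-1/2}/C\qquad(r\le r_0).
\end{equation}
Each function $g_0$ below is tacitly multiplied by a smooth cutoff, equal to $1$ for $|x|\le r_0/2$ and to $0$ for $|x|\ge r_0$. In view of (\ref{floor}), only $r\le r_0/4$ needs to be considered.

a) Let $f$ be the sum of powers in the statement, and take $g_0=(\delta\cdot\partial f)/f$ at $\theta_0$. Then $g_1=O(|\delta|L|x|^{\beta_1-\beta_*})$ near $0$, so $g_1\in L^2(F)$. We have $g_0=P\,|x|^{-1-\beta_1}/f$, where $P$ is a linear combination of the functions
\[
|x|^{\beta_1-\beta_j}1_{\pm x>0},\qquad|x|^{\beta_1-\beta_j}\log|x|\,1_{\pm x>0}.
\]
These span a dilation-invariant space of finite dimension, on which we fix a norm $\|\cdot\|_*$. The factor $|x|^{-1-\beta_1}/f$ is bounded above and below, and its derivative is $O(1/|x|)$. By (\ref{g1}) and the equivalence of norms,
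\[
C\,G_\delta(r)\ge\int_{r<|x|\le2r}g_0^2\,dF\ge\oF(r)\,\|P(r\,\cdot)\|_*^2/C.
\]
For $|x|\le r$ we also have $|P(x)|+|xP'(x)|\le C(1+\log(r/|x|))\|P(r\,\cdot)\|_*$. This proves (R) for every $a>0$.

Let $\delta_j$ collect the components of $\delta$ along $a_j^\pm$ and $\beta_j$. Direct differentiation gives
\[
|\partial^2\ell_\theta(x)\,\delta|\le CL^2|x|^{-C|\theta-\theta_0|}\Big(\sum_j|\delta_j||x|^{\beta_1-\beta_j}+|\delta||x|^{\beta_1-\beta_*}\Big).
\]
Reading off the coefficients of $P(r\,\cdot)$, we find $\sum_j|\delta_j|r^{\beta_1-\beta_j}\le CL(r)\|P(r\,\cdot)\|_*$. The last term is controlled by (\ref{floor}), because $\beta_1-\beta_*>\beta_1/2$. So (\ref{P1}) holds with $\varpi=3$.

b) If $F$ is finite, take $g_0=0$. In the variance gamma case take $g_0=\delta_1/\theta_1$; then $\og_\delta(r)\ge|\delta_1|/C$ by (\ref{g1}), which gives (R). In both cases $\partial^2\ell_\theta$ is bounded near $0$ and $\oF(r)\le CL(r)$, so (\ref{P1}) follows from (\ref{floor}).

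c) Take $g_0=\delta_1-\delta_2\log|x|$. By (A) and (\ref{lower}), there is $\lambda>1$ such that the sets $\{r<|x|\le\lambda r\}$ and $\{\lambda^2r<|x|\le\lambda^3r\}$ both have mass at least $\oF(r)/C$ for small $r$. A nonzero affine function of $\log|x|$ cannot have a zero in the closure of each of them. By compactness,
\[
\og_\delta(r)\ge\big(|\delta_1-\delta_2\log r|+|\delta_2|\big)/C,
\]
which gives (R) for every $a>0$. Finally $\partial^2\ell_\theta=0$, and (\ref{P2}) holds because $F$ has bounded support.

\section*{References}
\begingroup\small\parindent=0pt\parskip=3pt

\textsc{A\"{\i}t-Sahalia, Y.} and \textsc{Jacod, J.} (2008). Fisher's information for discretely sampled L\'evy processes. \emph{Econometrica} \textbf{76} 727--761. Theorem numbers refer to the 2004 version, arXiv:math/0411438.

\textsc{A\"{\i}t-Sahalia, Y.} and \textsc{Jacod, J.} (2009). Estimating the degree of activity of jumps in high frequency data. \emph{Ann. Statist.} \textbf{37} 2202--2244.

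\textsc{A\"{\i}t-Sahalia, Y.} and \textsc{Jacod, J.} (2012). Identifying the successive Blumenthal--Getoor indices of a discretely observed process. \emph{Ann. Statist.} \textbf{40} 1430--1464.

\textsc{Bayraktar, E.} and \textsc{Cl\'ement, E.} (2025). Efficient estimation of jump parameters for stochastic differential equations driven by L\'evy processes. arXiv:2509.04920.

\textsc{Bobkov, S. G.} (2024). Fisher-type information involving higher order derivatives. arXiv:2412.10200.

\textsc{Brouste, A.} and \textsc{Masuda, H.} (2018). Efficient estimation of stable L\'evy process with symmetric jumps. \emph{Stat. Inference Stoch. Process.} \textbf{21} 289--307.

\textsc{Cont, R.} and \textsc{Tankov, P.} (2004). \emph{Financial Modelling with Jump Processes}. Chapman \& Hall/CRC, Boca Raton.

\textsc{Ibragimov, I. A.} and \textsc{Has'minskii, R. Z.} (1981). \emph{Statistical Estimation: Asymptotic Theory}. Springer, New York.

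\textsc{Ivanenko, D.}, \textsc{Kulik, A. M.} and \textsc{Masuda, H.} (2015). Uniform LAN property of locally stable L\'evy process observed at high frequency. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{12} 835--862.

\textsc{Kawai, R.} and \textsc{Masuda, H.} (2011). On the local asymptotic behavior of the likelihood function for Meixner L\'evy processes under high-frequency sampling. \emph{Statist. Probab. Lett.} \textbf{81} 460--469.

\textsc{Kawai, R.} and \textsc{Masuda, H.} (2013). Local asymptotic normality for normal inverse Gaussian L\'evy processes with high-frequency sampling. \emph{ESAIM Probab. Stat.} \textbf{17} 13--32.

\textsc{Lions, P.-L.} and \textsc{Villani, C.} (1995). R\'egularit\'e optimale de racines carr\'ees. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{321} 1537--1541.

\textsc{Massing, T.} (2019). Local asymptotic normality for Student-L\'evy processes under high-frequency sampling. \emph{Statistics} \textbf{53} 721--752.

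\textsc{Masuda, H.} (2015). Parametric estimation of L\'evy processes. In \emph{L\'evy Matters IV. Lecture Notes in Math.} \textbf{2128} 179--286. Springer, Cham.

\textsc{Mies, F.} (2020). Rate-optimal estimation of the Blumenthal--Getoor index of a L\'evy process. \emph{Electron. J. Stat.} \textbf{14} 4165--4206.

\textsc{Trabs, M.} (2015). Information bounds for inverse problems with application to deconvolution and L\'evy models. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{51} 1620--1650.

\textsc{van der Vaart, A. W.} (1998). \emph{Asymptotic Statistics}. Cambridge Univ. Press.

\endgroup
\end{document}
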